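# The Hubbard R-matrix with any number of layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Shastry's R-matrix and its $q$-deformation are the two-layer case of an explicit three-dimensional lattice model. With three or more layers, this model satisfies the Yang–Baxter equation if and only if $q^2=-1$. At that value it satisfies a tetrahedron equation. For every $N$ it then gives an elliptic $2^N$-state R-matrix and an integrable $N$-flavour Hubbard chain with a free on-site coupling. We also prove that Shastry's undeformed R-matrix extends to a $GL_N$-invariant solution for every $N$, once extra on-site states with three or more particles are admitted.

## 1. Introduction

### 1.1. Previous results

Shastry's R-matrix for the Hubbard chain [1] depends on two points of an elliptic curve and is not of difference form. Shiroishi and Wadati [2] proved its Yang–Baxter equation using Korepanov's tetrahedral algebra [3]. It is equivalent to the R-matrix of centrally extended $\mathfrak{sl}(2|2)$ [4, 5], which Beisert and Koroteev $q$-deformed [6] (see also [7, 8]). This central extension is exceptional, so it suggests no higher-rank series. The underlying algebra is still not fully understood [9].

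Bazhanov, Mangazeev, Okada and Sergeev [10] derived the tetrahedral algebra from the Zamolodchikov model. They suggested that Shastry's matrix has a hidden three-dimensional structure, as the chiral Potts model does [12]. The question is also raised in [11].

Such a structure should give an R-matrix for every number of layers, as in [12, 13]. To my knowledge, no such series containing the Shastry or Beisert–Koroteev matrix at generic coupling was known. The multistate Hubbard models of [14, 15] enlarge each layer but still have two layers. For the ordinary $SU(N)$ Hubbard chain, the Bethe ansatz fails at triply occupied sites [16].

### 1.2. The model

Put $z(x)=x+x^{-1}$. Fix $\tau\ne0$ and $\kappa\ne\pm2\pm2\tau$, and consider the elliptic curve
$$\mathcal C:\quad z(a)-\tau z(b)=\kappa .$$
For a point $p=(a,b)$ write $P=ab$, and similarly with primes or subscripts. The curve contains $o=(0,0)$, near which $b=\tau a(1+\kappa a+O(a^2))$. Our identities are between rational functions, so we take points to be generic.

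A *site* has $N$ layers, each empty or occupied by one particle. Consider a row of sites labelled $p_1,\dots,p_L$, with a parity assigned to each site. Its *nodes* are
$$X_s=P_1\cdots P_{s-1}\times\begin{cases}a_s&\text{if site $s$ is even,}\\ b_s&\text{if site $s$ is odd.}\end{cases}$$
We write $\bar X_s$ for $X_s$ with the parity of site $s$ reversed.

We define $\check R^{(N)}(p,p')$, mapping states of the row $(p,p')$ to states of the row $(p',p)$. Each matrix element is a product of $N$ weights, one per layer. For layer $i$, give each site the parity of its number of particles in layers $1,\dots,i-1$. Let $X_1,X_2$ be the resulting nodes of the incoming row and $Y_1,Y_2$ those of the outgoing row. Put
$$M=\frac1{X_1-X_2}\begin{pmatrix}Y_1-X_2&X_1-Y_1\\ Y_2-X_2&X_1-Y_2\end{pmatrix},\qquad \Delta=\det M=\frac{Y_1-Y_2}{X_1-X_2}.\tag{1}$$
The number of particles in the layer is conserved. Its weight is

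- $1$ if the layer is empty;
- $M_{rs}$ if a single particle enters at site $s$ and leaves at site $r$;
- $\Delta$ if both sites are occupied.

These weights are generically nonzero, and $\check R^{(N)}(p,p)=1$. Taking the parities as spin variables makes the weights local in all three directions. The Yang–Baxter equation is
$$\check R_{12}(p_2,p_3)\check R_{23}(p_1,p_3)\check R_{12}(p_1,p_2)=\check R_{23}(p_1,p_2)\check R_{12}(p_1,p_3)\check R_{23}(p_2,p_3).\tag{2}$$

### 1.3. New results

**Theorem 1.**

(a) Up to normalization, a diagonal gauge transformation and a diagonal twist, $\check R^{(2)}$ is the Beisert–Koroteev R-matrix with $q^2=\tau$. For $\tau=1$ it is Shastry's R-matrix.

(b) If $\tau=-1$, then $\check R^{(N)}$ satisfies (2) for every $N$.

(c) If $\tau\ne-1$, then $\check R^{(N)}$ violates (2) for every $N\ge3$.

**Theorem 2.** Let $\tau=-1$.

(a) The weights (1) satisfy the tetrahedron equation (7) below, with an invertible fourth weight.

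(b) For every $N$ and $\kappa$, the fermion Hamiltonian
$$H=\sum_j\sum_{i=1}^N\big(c^\dagger_{j+1,i}+c^\dagger_{j-1,i}\big)c_{j,i}\,(-1)^{n_{j,1}+\dots+n_{j,i-1}}-\kappa\sum_j\Big\lfloor\frac{n_{j,1}+\dots+n_{j,N}}2\Big\rfloor\tag{3}$$
is the logarithmic derivative of a commuting family of transfer matrices.

Theorem 1(c) excludes Shastry's own value $\tau=1$. We remove this obstruction by enlarging the site.

**Theorem 3.** Let $\tau=1$. For every $N$ there is a $GL_N$-module
$$\mathbf V_N=\mathbb C\oplus\mathbb C^N\oplus\Lambda^2\mathbb C^N\oplus(\Lambda^3\mathbb C^N)^{\oplus2}\oplus\cdots,$$
graded by particle number with finite-dimensional pieces. On $\mathbf V_N\otimes\mathbf V_N$ there is an invertible $GL_N$-invariant solution of (2), rational on $\mathcal C\times\mathcal C$. Its restriction to any $N'$ of the flavours is the solution for $N'$. For $N=2$ we have $\mathbf V_2=\Lambda\mathbb C^2$, and the solution is Shastry's R-matrix.

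The results have some limits. The Hamiltonian (3) is not Hermitian for $N\ge2$. Theorem 1(c) concerns the model (1) only. In Theorem 3, I do not prove regularity at $p=p'$, so I claim no local Hamiltonian there.

Using supercharges to determine an R-matrix and to reduce (2) to small sectors goes back to Beisert [4]. Section 5 obtains an R-matrix as a change of basis between rational functions, following Tarasov and Varchenko [17]. Its factorization is modelled on half-current and slope factorizations [18, 19].

## 2. Two consecutive layers

Suppose each of the first $m$ layers holds exactly one particle and the others are empty. We write this state as a word $[s_1\dots s_m]$, where $s_i$ is the site of the particle in layer $i$.

The matrix $M$ is Lagrange interpolation. For a polynomial $f$ of degree at most one,
$$\sum_sM_{rs}f(X_s)=f(Y_r).\tag{4}$$
Hence $\check R$ intertwines the operators
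$$Q_f[w]=\sum_sf(X_s)\,[ws],$$
where the nodes are computed from the parities of $w$. The same holds for $\check R_{12}$ and $\check R_{23}$ on three sites. Indeed, exchanging two neighbours leaves the third node unchanged, and $M$ is invariant under a common rescaling of its nodes.

On two-letter words put $\sigma=\tau[12]-[21]$. Define a linear form $\mu$ by $\mu[12]=1$, $\mu[21]=-1$ and $\mu[11]=\mu[22]=0$.

**Lemma 4.** Fix incoming and outgoing prefixes of equal length, with nodes $X$ and $Y$. Let $B$ be the $4\times4$ matrix of weights of the next two letters. Then:

1. $\mu B=\Delta\mu$.
2. $B\sigma=\Delta\sigma$ if the prefixes are empty, or if $\tau=-1$.

*Proof.* For $g(x,y)=g_{00}+g_{10}x+g_{01}y+g_{11}xy$ put
$$\Psi_X(g)=g(X_1,\bar X_1)[11]+g(X_1,X_2)[12]+g(X_2,X_1)[21]+g(X_2,\bar X_2)[22].$$
The map $\Psi_X$ is bijective. Applying (4) to the second letter and then to the first gives $B\Psi_X(g)=\Psi_Y(g)$. Since $\mu\Psi_X(g)=(g_{10}-g_{01})(X_1-X_2)$, part 1 follows.

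For part 2 take $g=PP'+\alpha x+\beta y+xy$, where
$$\alpha a+\beta b=-P(1+P'),\qquad \alpha a'+\beta b'=-P'(1+P).$$
This $g$ is unchanged by $p\leftrightarrow p'$. It vanishes at $(a,b)$, $(Pa',Pb')$, $(a',b')$ and $(P'a,P'b)$. For empty prefixes, solving for $\alpha,\beta$ and substituting gives
$$\frac{\Psi_X(g)}{X_1-X_2}=\frac{PP'}{ab'-a'b}\Big((z(a)-z(a'))[12]-(z(b)-z(b'))[21]\Big).\tag{5}$$
On $\mathcal C$ the right side is a nonzero multiple of $\sigma$. It is symmetric under $p\leftrightarrow p'$, so it also equals $\Psi_Y(g)/(Y_1-Y_2)$. Thus $B\sigma=\Delta\sigma$.

Now let $\tau=-1$. The curve is $(a+b)(1+P)=\kappa P$, so $\alpha=\beta=-(1+P)(1+P')/\kappa$ and $g$ is symmetric. Therefore $g(X_s,\bar X_s)=0$ for all parities, and
$$\Psi_X(g)=-\rho(X)(X_1-X_2)\,\sigma,\qquad \rho(X)=\frac{g(X_1,X_2)}{X_1-X_2}.$$
We have
$$g(X_s,y)=(X_s+\alpha)(y-\bar X_s),\qquad (X_s+\alpha)(\bar X_s+\alpha)=\alpha^2-PP'.$$
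The last expression is generically nonzero, as one sees by letting $p'\to o$. Hence reversing either parity replaces $\rho$ by $(\alpha^2-PP')/\rho$. The same holds for $Y$.

By (5), $\rho(X)=\rho(Y)\neq0$ for empty prefixes. The equality therefore holds for any two prefixes of equal length, and again $B\sigma=\Delta\sigma$. ∎

## 3. Proof of Theorem 1

### Part (b)

Consider words in the letters $1,2,3$. Let $U_i$ act on positions $i,i+1$ by
$$[ss]\mapsto0,\qquad [st]\mapsto[st]+[ts],\qquad [ts]\mapsto-[st]-[ts]\qquad(s<t).$$
The operator $\check R_{12}$ acts on the subword of letters $1,2$, and it commutes with $U_i$. If both positions belong to that subword, this is Lemma 4. (The weights of later letters depend only on the multisets of earlier letters, which $U_i$ preserves.) If one of the two letters is $3$, it holds because $3$ exceeds both $1$ and $2$. The same argument applies to $\check R_{23}$.

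Let $D$ be the difference of the two sides of (2). Its kernel is stable under all $U_i$ and $Q_f$. We show by induction on $m$ that $D$ kills words of length $m$. The case $m=0$ is trivial.

**Length one.** Put
$$\varphi_p(x)=\frac{x-b}{x-1/a},\qquad \chi_p(x)=\frac{x}{x-1/a},\tag{6}$$
and $\psi_s=\varphi_{p_1}\cdots\varphi_{p_{s-1}}\chi_{p_s}$. Then $\psi_s(\infty)=1$ and $\psi_s=-X_sx+O(x^2)$.

For two sites, in either order, each $\psi_s$ has the form $x\ell(x)/((x-1/a)(x-1/a'))$ with $\deg\ell\le1$. Such a function is determined by its value at $\infty$ and its derivative at $0$. By (4), $\check R$ sends the vector $\sum_s\psi_s(x)[s]$ of one row to that of the exchanged row.

On three sites $D$ therefore kills $\sum_s\psi_s(x)[s]$. These vectors span $\mathbb C^3$, because each $\psi_s$ has a pole that its predecessors lack.

**Length $m\ge2$.** Fix a prefix $w$ of length $m-2$, with nodes $X_s$. Identify $\sum c_{st}[wst]$ with the array $(c_{st})$. By induction $\ker D$ contains all $Q_f[ws]$. These span the six-dimensional space $W$ of arrays
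$$c_{st}=f_s(X_t)\quad(t\ne s),\qquad c_{ss}=f_s(\bar X_s),\qquad \deg f_s\le1.$$
The off-diagonal entries are arbitrary. So $U_{m-1}W$ is the three-dimensional space of symmetric arrays with zero diagonal. It suffices to show that $W\cap U_{m-1}W=0$.

An array in the intersection satisfies $c_{st}=k_s(X_t-\bar X_s)=c_{ts}$ for $s\neq t$. If it is nonzero, then
$$(X_2-\bar X_1)(X_3-\bar X_2)(X_1-\bar X_3)-(X_1-\bar X_2)(X_2-\bar X_3)(X_3-\bar X_1)=0.$$
For even parities the left side is $P_1^2$ times
$$b_2(1-a_1a_2)(1-a_2a_3)(1-b_1P_2b_3)+a_2(1-b_1b_2)(1-b_2b_3)(1-a_1P_2a_3).$$
This tends to $a_2+b_2\ne0$ as $p_1,p_3\to o$, so it is generically nonzero. Other parities exchange some $a_s$ with $b_s$ and give the same limit. The induction is complete.

**All states.** The states with $m_i$ particles in layer $i$ form $\bigotimes_i\Lambda^{m_i}\mathbb C^3$. This is the quotient of the words of length $\sum m_i$ obtained by wedging consecutive blocks of lengths $m_i$. The kernel is the sum of the spaces $\ker U_k$ over positions $k,k+1$ in a common block. Hence $\check R_{12}$ and $\check R_{23}$ descend to the quotient.

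Evaluate them on words that increase within each block. A block with one letter from the two sites concerned contributes $M$. A block with both letters contributes $\Delta$, by Lemma 4(1). The induced maps are therefore $\check R^{(N)}_{12}$ and $\check R^{(N)}_{23}$, and (2) follows. ∎

### Part (a)

Let $v_\emptyset,v_1,v_2,v_{12}$ be the states of a two-layer site, labelled by the occupied layers. Let $n_1,n_2$ be the occupation numbers. Define $e$ and $c_k(p)$, for $k=0,1$, by their nonzero values
$$ev_2=v_1,\qquad c_k(p)v_\emptyset=a^kv_2,\qquad c_k(p)v_1=b^kv_{12}.$$
On the row $(p,p')$ put
$$\mathsf E=e\otimes1+q^{n_1-n_2}\otimes e,\qquad \mathsf Q_k=c_k(p)\otimes1+P^k(-1)^{n_1+n_2}q^{-n_1}\otimes c_k(p').$$

**Lemma 5.** Let $R$ map the row $(p,p')$ to $(p',p)$. Suppose it conserves the particle number of each layer, fixes the vacuum, and intertwines $\mathsf E,\mathsf Q_0,\mathsf Q_1$. Then $FRF^{-1}=\check R^{(2)}(p,p')$, where $F=(-q)^{n_1\otimes n_2}$.

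*Proof.* Conjugation by $F$ turns $\mathsf Q_k$ into $X_1^kc_1^\dagger+X_2^kc_2^\dagger$. Here $c_s^\dagger$ are the Jordan–Wigner fermions of layer 2, and the nodes are determined by layer 1. By (4), $\check R^{(2)}$ also intertwines these operators. They generate all states of layer 2 from the empty one. So if $FRF^{-1}$ and $\check R^{(2)}$ agree in the sector with layer occupations $(m_1,0)$, they agree in every sector $(m_1,m_2)$.

They agree in the sector $(0,0)$. Next,
$$F\mathsf EF^{-1}=e\otimes(-q)^{n_2}+(-1)^{n_1}q^{-n_2}\otimes e$$
maps the sector $(0,1)$ to $(1,0)$ by the identity matrix. This gives agreement in $(1,0)$. It maps $(1,1)$ to $(2,0)$ by $-\mu$, so Lemma 4(1) gives agreement in $(2,0)$. ∎

We use the following facts from [7] and [8, §3]. The Beisert–Koroteev matrix intertwines generators $E_2,E_3,E_4$. In a suitable ordering of the basis, $E_3=e$, with coproduct $\mathsf E$. For $k=2,4$,
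$$E_kv_\emptyset=\mathfrak a_kv_2,\qquad E_kv_1=\mathfrak b_kv_{12},$$
and the graded coproduct is $E_k\otimes1+\lambda_kq^{-n_1}\otimes E_k$, with $\lambda_k=q^{1/2}U_kV_k$ in their notation. Their parameterization by $x^\pm$ gives
$$\frac{\mathfrak a_2}{\mathfrak a_4}=\frac{x^+}{i\tilde\alpha},\qquad \frac{\mathfrak b_2}{\mathfrak b_4}=\frac{1}{i\tilde\alpha x^-},\qquad \frac{\lambda_2}{\lambda_4}=\frac{x^+}{x^-},\qquad z(x^+)-q^2z(x^-)=(q^2-1)z(\xi),$$
with constants $\tilde\alpha,\xi$.

Put $a=x^+$ and $b=1/x^-$. Rescale $v_1,v_2$ by $\mathfrak a_4$ and $v_{12}$ by $\mathfrak a_4\mathfrak b_4$. Then conjugate by $1\otimes\lambda_4^{-n_1-n_2}$, with $\lambda_4$ taken from the left site. The coproducts of $E_4$ and $i\tilde\alpha E_2$ become $\mathsf Q_0$ and $\mathsf Q_1$, so Lemma 5 applies.

As $q\to1$ we obtain the $\mathfrak{su}(2|2)$ R-matrix, which is Shastry's up to gauge and twist [4, 5]. ∎

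### Part (c)

Suppose (2) holds for some $N\ge3$. Take three-letter words whose first letter is $3$ on input and $1$ on output. On each side of (2), this particle has only one path: it follows the line labelled $p_3$. Its weight is the same nonzero number on both sides.

For the later layers, its only effect is to exchange $a_3$ and $b_3$. Hence (2) holds on two-letter words both for $p_3$ and for $\bar p_3=(b_3,a_3)$.

Apply (2) to $[33]$ and keep the output words in the letters $2,3$. Renaming these letters $1,2$, we get
$$\check R(p_1,p_2)\Phi(p_1,p_2)=\Phi(p_2,p_1).$$
Here $\Phi(p,p')$ is the state left on an empty row $(p,p')$ when the line $p_3$ crosses it and deposits both particles. Each component is a single product of weights (1). Apart from the common factor $(1-P_3)/\big((1-ba_3)(1-bb_3)(1-b'a_3)(1-b'b_3)\big)$, the components are
$$\begin{aligned}
\Phi_{11}&=(1-a_3/a')(1-b_3/a')(1-P_3b/a),\\
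\Phi_{22}&=(1-ba_3)(1-bb_3)(1-P_3b'/a'),\\
\Phi_{12}=\Phi_{21}&=(1-P_3)(1-a_3/a')(1-bb_3).
\end{aligned}$$
Subtracting the corresponding vector for $\bar p_3$ leaves
$$(1-P_3)(b_3-a_3)(1/a'-b)\,([12]+[21]).$$
So $[12]+[21]$ is an eigenvector of $\check R(p_1,p_2)$. By Lemma 4, so is $\tau[12]-[21]$. If $\tau\ne-1$, it follows that $\check R[12]$ has no $[11]$ component. But that component is a product of two nonzero weights. ∎

## 4. Proof of Theorem 2

### The tetrahedron equation

Each side of (2) is a triangle of lines with six outer and three inner edges. For the left side, let $\mathcal H$ be spanned by the assignments of parities to the edges with even sum at each vertex. It splits into 32 two-dimensional sectors, indexed by the outer parities.

Fix the occupations $\nu$ of the outer edges in one layer. Define $L_\nu\in\operatorname{End}\mathcal H$ by summing over the inner occupations, multiplying the three weights, and adding the occupations to the parities. Define $\mathcal H'$ and $L'_\nu$ in the same way for the right side.

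We claim that there is an invertible $S:\mathcal H\to\mathcal H'$, preserving the outer parities, such that
$$S\,L_\nu=L'_\nu\,S\qquad\text{for all }\nu.\tag{7}$$
If each edge parity is written as the product of Ising spins on the two adjacent regions, then the weights and $S$ become functions of eight spins. Equation (7) then reads $\sum SWW'W''=\sum W''W'WS$, with one summed spin on each side. This is the interaction-round-a-cube tetrahedron equation [20].

Let $|0\rangle$ be the all-even assignment. Let $\langle\epsilon|$ sum the two coordinates in sector $\epsilon$. Theorem 1(b) says that
$$\langle\epsilon|L_{\nu_N}\cdots L_{\nu_1}|0\rangle=\langle\epsilon|L'_{\nu_N}\cdots L'_{\nu_1}|0\rangle .$$
We show that on each side the vectors $L\cdots L|0\rangle$ span the space and the covectors $\langle\epsilon|L\cdots L$ span its dual. Then, by the usual uniqueness argument for minimal realizations, $L\cdots L|0\rangle\mapsto L'\cdots L'|0\rangle$ is a well-defined isomorphism satisfying (7).

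Consider layers with one particle going from $s$ to $r$. On the left side the path is unique if $s=3$ or $r=3$. On the right side it is unique if $s=1$ or $r=1$. These five operators are invertible monomial matrices, and they permute the sectors transitively. So it suffices to check each spanning statement in one sector.

For vectors, these operators produce a basis vector in every sector. A layer with two possible paths produces from $|0\rangle$ a vector with two nonzero coordinates. Together these span its sector.

For covectors, take the sector with even outer parities. It contains $(1,1)$ and $(w_0,w_1)$, where $w_0$ and $w_1$ are the weights of the path $3\to1$ with all inner edges even and odd respectively. By (1), $w_0$ vanishes at $p_2=p_3$ and $w_1$ does not. So these covectors are generically independent. ∎

### The Hamiltonian

Conjugate $\check R^{(N)}$ by the following diagonal operator on each row. A site $p$ holding $n$ particles contributes $a^{-\lceil n/2\rceil}b^{-\lfloor n/2\rfloor}$, and a further $a^{-1}$ for each particle to its right. This preserves (2).

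Write $X_1=u$, $X_2=Pu'$, $Y_1=w'$ and $Y_2=P'w$, with $u,w\in\{a,b\}$ and $u',w'\in\{a',b'\}$. The matrix $M$ becomes
$$\widetilde M=\frac1{1-Pu'/u}\begin{pmatrix}1-\dfrac{Pu'}{w'}&\dfrac{au'(u-w')}{uw'}\\[3mm] b'-\dfrac{Pu'}{wa'}&\dfrac{au'}{a'w}\Big(1-\dfrac{P'w}u\Big)\end{pmatrix}.$$
Since $b=-a(1+\kappa a+\cdots)$, this is analytic at $p=p'=o$.

Put $d=a-a'$. If the incoming and outgoing parities are both $(\epsilon_1,\epsilon_2)\in\{0,1\}^2$, then to first order
$$\widetilde M=\begin{pmatrix}1&(-1)^{\epsilon_1+\epsilon_2}d\\ d&1-\kappa\epsilon_2d\end{pmatrix}.$$
If they differ, then $\widetilde M=\operatorname{diag}(1,-1)$ to zeroth order. The R-matrix is therefore $1+dh$ to first order, where
$$h=\sum_i\Big(\sigma_i^-\otimes\sigma_i^++(-1)^{l_{<i}+r_{<i}}\,\sigma_i^+\otimes\sigma_i^-\Big)(-1)^{r_{>i}}-\kappa\lfloor r/2\rfloor .$$
Here $\sigma_i^\pm$ creates or removes the particle in layer $i$. The symbols $l$ and $r$ count particles on the left and right sites in the indicated layers.

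By (2), the transfer matrices with auxiliary point $p$ and all sites at $o$ commute. Their logarithmic derivative at $p=o$ is $\sum_jh_{j,j+1}$.

Order the fermion modes by site, and by decreasing layer within a site. The Jordan–Wigner string of a hop in layer $i$ is then $(-1)^{l_{<i}+r_{>i}}$, and we obtain (3). For periodic fermions with even total particle number, insert the usual parity twist in the auxiliary space. The weights near $o$ are analytic in $\kappa$, so the values $\kappa=0,\pm4$ follow by continuity. ∎

## 5. Proof of Theorem 3

In this section $\tau=1$, so $\kappa\ne0$.

### 5.1. A factorization of rational functions

Let $O=\mathbb C[z]^2$. Let $\mathbb F_m$ consist of the $(\mathbb C^2)^{\otimes m}$-valued rational functions of $z_1,\dots,z_m$ with poles only on hyperplanes $z_i=\text{const}$ and $z_i=z_j$. Let $s_i$ exchange both the variables and the tensor factors $i,i+1$. The operators
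$$T_i=c_i+(1-c_i)s_i,\qquad c_i=\frac\kappa{z_i-z_{i+1}},$$
give the standard action $w\mapsto T_w$ of the symmetric group $\mathfrak S_m$. They satisfy $T_iz_i=z_{i+1}T_i+\kappa$.

A *family* $A$ is a sequence of $T$-stable subspaces $A_m\subset\mathbb F_m$. Put
$$(A\circ B)_m=\bigoplus_k\operatorname{Ind}_{\mathfrak S_k\times\mathfrak S_{m-k}}^{\mathfrak S_m}A_k\otimes B_{m-k}.$$
Its elements are tuples $(h_I)$ indexed by subsets $I\subset\{1,\dots,m\}$. *Multiplication* sends $(h_I)$ to $\sum_IT_{w_I}h_I$, where $w_I$ is the shuffle taking $\{1,\dots,|I|\}$ to $I$. We denote the image by $A\cdot B$. This product is associative.

A matrix $\varphi\in GL_2(\mathbb C(z))$ acts by $\varphi(z_1)\otimes\dots\otimes\varphi(z_m)$. This action commutes with the $T_i$ and respects products.

Let $\mathcal P$ be the family generated by the polynomials. For $v\in\mathbb C^m$ write $f^v=f(z+tv)$. Let $\mathcal D_m$ consist of the $f$ such that $f^v\to0$ as $t\to\infty$ for every $v\ne0$, with $\mathcal D_0=\mathbb C$. Define
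$$\Lambda(\varphi)=\mathcal P\cdot\varphi\mathcal P,\qquad V(\varphi)=\Lambda(\varphi)\cap\mathcal D.$$
Both depend only on $\varphi O$. The space $\Lambda(\varphi)_m$ is a module over polynomials, and its elements have a common denominator. Hence $V(\varphi)_m$ is finite-dimensional.

If $v_i=v_{i+1}$, then $(T_if)^v=T_i(f^v)$. Otherwise
$$(T_if)^v=s_i(f^{s_iv})+c_i^v\big(f^v-s_i(f^{s_iv})\big),$$
where $c_i^v=O(1/t)$ has polynomial Laurent coefficients. This has three consequences.

**(R1)** Suppose $f^v=O(t^\delta)$ for all $v$ in an $\mathfrak S_m$-stable set. Then so is $(T_if)^v$. Its $t^\delta$ coefficient comes from that of $f^{s_iv}$ by applying $T_i$ if $v_i=v_{i+1}$, and $s_i$ otherwise.

**(R2)** $\mathcal D$ is a family. It is closed under products and under matrices bounded at infinity.

**(R3)** Group the indices into blocks according to the value of $v_i$. For $f\in\Lambda(\varphi)$, every Laurent coefficient of $f^v$ lies in a tensor product with one factor $\mathcal P$ for each nonzero block and a factor $\Lambda(\varphi)$ for the zero block. This is clear on $O^{\otimes k}\otimes(\varphi O)^{\otimes(m-k)}$, and each $T_i$ preserves it.

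**Proposition 6.** (i) Multiplication is injective on $\mathcal P\circ\mathcal D$. In particular, $(\mathcal P\cdot A)\cap\mathcal D=A$ for every family $A\subset\mathcal D$.

(ii) $\Lambda(\varphi)=\mathcal P\cdot V(\varphi)$.

*Proof of (i).* We use induction on $m$. Suppose $\sum T_{w_I}h_I=0$ and $h_I\ne0$ for some $I\ne\emptyset$. Let $\delta$ be the largest order of growth of any $h_I$ when a nonempty set of its variables is translated by $t$.

Translating all the $\mathcal P$-variables gives a polynomial in $t$, so $\delta\ge0$. A translation that moves a $\mathcal D$-variable has order less than $\delta$.

Now translate a nonempty set $J$ in the relation. By (R1), only the terms with $I\supset J$ contribute to $t^\delta$. By (R1) and (R3), their coefficients form a relation of the same kind in the variables outside $J$, with coefficients in functions of the variables in $J$. By induction each term vanishes. This holds for all $J$, contradicting the choice of $\delta$.

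*Proof of (ii).* Let $\mathcal P_+$ be the part of $\mathcal P$ in positive degree. By induction on $m$, it suffices to show that
$$\Lambda(\varphi)=V(\varphi)+\mathcal P_+\cdot\Lambda(\varphi).$$

A *flat* is a subspace of $\mathbb C^m$ defined by equations $v_i=0$ and $v_i=v_j$. Write $f\in\Lambda(\varphi)_m$ as a polynomial $G$ divided by linear factors. For a subspace $Z$, let $\operatorname{ord}_Zf$ be the order in $t$ of $f^v$ for generic $v\in Z$. It equals the degree of $G(z+v)$ in $v\in Z$, minus the number of linear factors that are nonconstant along $Z$. It cannot decrease when $Z$ is replaced by the smallest flat containing it.

Let $\delta$ be the maximum of $\operatorname{ord}_Zf$ over nonzero flats. If $\delta<0$, then $f\in V(\varphi)$. Otherwise choose a flat $Z$ of largest dimension attaining $\delta$. By (R1), after applying some $T_w$ we may assume that its blocks are consecutive, with the zero block last.

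Let $\ell(z;v)$ be the $t^\delta$ coefficient of $f^v$ for generic $v\in Z$. It is homogeneous of degree $\delta$ in $v$, and invariant under translating $z$ by $Z$. It has two further properties.

*First, $\ell$ is polynomial in $v$.* This is clear if $\dim Z=1$. Otherwise suppose it has a pole of order $e>0$. The pole lies on a nonzero flat $Z'\subset Z$ of codimension one. Let $n$ linear factors be constant along $Z'$ but not along $Z$. The top-degree part of $G(z+v)$ vanishes on $Z'$ to order exactly $n-e$. So the degree of $G$ along $Z'$ is at least its degree along $Z$ minus $(n-e)$. Then $\operatorname{ord}_{Z'}f\ge\delta+e$, a contradiction.

*Second, $\ell(z+tw;v)\to0$ for every $w\notin Z$.* Taking the top-degree part in $v$ of $G(z+v+tw)$ gives
$$\delta+\operatorname{ord}_{\mathbb Cw}\ell\le\operatorname{ord}_{Z+\mathbb Cw}f<\delta .$$
The last inequality follows from the maximality of $Z$.

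Choose a linear projection $\pi:\mathbb C^m\to Z$ and put $f_Z(z)=\ell(z;\pi z)$. By (R3) and the first property, $f_Z\in\mathcal P_+\cdot\Lambda(\varphi)$. Along $Z$ it has the same leading term as $f$. It has order at most $\delta$ in every direction inside $Z$, and less than $\delta$ in every other direction.

Replacing $f$ by $f-f_Z$ therefore removes $Z$ from the flats of order $\delta$, and can add only flats of smaller dimension. There are finitely many flats, so repeating this lowers $\delta$. Eventually $\delta<0$. ∎

### 5.2. The R-matrix

Identify $O$ with $\mathbb C[x,x^{-1}]$, where $z=x+x^{-1}$, using the basis $1,x$. The functions $\varphi_p,\chi_p$ of (6) become $2\times2$ matrices over $\mathbb C(z)$, and all of them commute. Explicitly,
$$\varphi_p:\quad x-\tfrac1a\mapsto x-b,\qquad x-\tfrac1b\mapsto\frac{z-z(b)}{z-z(a)}(x-a),$$
$$\chi_p:\quad x-\tfrac1a\mapsto x,\qquad 1\mapsto\frac{x-a}{z-z(a)}.$$
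Both are bounded at infinity, with $\varphi_p(\infty)=\operatorname{diag}(P,1)$. Also $\chi_pO\supset O+\varphi_pO$. Hence $\Lambda(\chi_p)=\chi_p\mathcal P$ and $V(\varphi_p)\subset V(\chi_p)$.

These spaces are copies of fixed ones. Let $e_1,e_2$ be the standard basis, and put
$$\varphi_0=\operatorname{diag}(1+\kappa/z,\,1),\qquad V^0=V(\varphi_0).$$
Since $z(a)-z(b)=\kappa$, the space $V(\varphi_p)$ is obtained from $V^0$ by the substitution $z_i\mapsto z_i-z(a)$ and the constant map $e_1\mapsto x-a$, $e_2\mapsto x-b$. Likewise, $V(\chi_p)$ is obtained from $V(\operatorname{diag}(1,1/z))$ by the same substitution and $e_1\mapsto1$, $e_2\mapsto x-a$.

**Lemma 7.** Let $A\subset\mathcal D$ be a family with finite-dimensional pieces, and let $\varphi(\infty)$ be finite and invertible. In each degree, multiplication is injective on $A\circ\varphi V(\chi_{p'})$ for generic $p'$.

*Proof.* Otherwise there are unit vectors $(h_I)$ in the kernel for a sequence $a'\to0$, and we may assume they converge. Put $t=z(a')\to\infty$ and translate a set of variables by $t$.

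Each $h_I$ stays bounded. It tends to zero unless the translated variables are exactly those of its second factor. In that case it tends to the image of $\lim h_I$ under an invertible constant matrix.

By the computation behind (R1), translating the complement of $I$ in $\sum_KT_{w_K}h_K=0$ gives $\lim h_I=0$. This holds for every $I$, a contradiction. ∎

Abbreviate $\varphi=\varphi_p$ and $\varphi'=\varphi_{p'}$, and similarly for $\chi$.

**Proposition 8.** In each degree and for generic $p,p'$,
$$V(\varphi)\cdot\varphi V(\varphi')=V(\varphi')\cdot\varphi'V(\varphi).$$

*Proof.* By Proposition 6(ii),
$$\chi'\Lambda(\varphi)=\chi'\mathcal P\cdot\chi'V(\varphi)=\mathcal P\cdot V(\chi')\cdot\chi'V(\varphi).$$
By Proposition 6(i), its intersection with $\mathcal D$ is $V(\chi')\cdot\chi'V(\varphi)$. The dimension of this intersection is at most that of $V(\chi')\circ V(\varphi)$.

Since $\chi'O\supset O+\varphi'O$, the intersection contains both $V(\varphi)\cdot\varphi V(\chi')$ and $V(\chi')\cdot\varphi'V(\varphi)$. Both attain the dimension bound, by Lemma 7. Hence they are equal. Exchanging $p$ and $p'$ gives a second equality:
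$$V(\varphi)\cdot\varphi V(\chi')=V(\chi')\cdot\varphi'V(\varphi),\qquad V(\chi)\cdot\varphi V(\varphi')=V(\varphi')\cdot\varphi'V(\chi).$$
Intersect the two left sides and the two right sides. Multiplication is injective on $V(\chi)\circ\varphi V(\chi')$ and on $V(\chi')\circ\varphi'V(\chi)$, so this gives the claim. ∎

Thus the two orders give isomorphisms $m_{pp'}$ and $m_{p'p}$ from $V^0\circ V^0$ onto the same space. Put
$$\mathcal R(p,p')=m_{p'p}^{-1}m_{pp'}.$$
It is rational, invertible and equivariant for the symmetric groups, and $\mathcal R(p',p)\mathcal R(p,p')=1$.

The triple multiplication onto
$$V(\varphi_{p_1})\cdot\varphi_{p_1}V(\varphi_{p_2})\cdot\varphi_{p_1}\varphi_{p_2}V(\varphi_{p_3})$$
is generically injective, by Lemma 7 applied twice. Because the $\varphi_{p_i}$ commute, both $\mathcal R_{12}$ and $\mathcal R_{23}$ leave the resulting function unchanged. So $\mathcal R$ satisfies (2).

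Now apply the Schur functor
$$A\mapsto\bigoplus_mA_m\otimes_{\mathfrak S_m}\big((\mathbb C^{N*})^{\otimes m}\otimes\operatorname{sgn}\big).$$
It is exact and takes $\circ$ to $\otimes$. Let $\mathbf V_N$ be the graded dual of the image of $V^0$. The transpose of the image of $\mathcal R(p',p)$ is a $GL_N$-invariant solution of (2) on $\mathbf V_N\otimes\mathbf V_N$. By functoriality it is compatible with restriction to fewer flavours.

### 5.3. The first three degrees

Every $f\in\Lambda(\varphi_0)$, with components $f_\alpha$ for $\alpha\in\{1,2\}^m$, has the following properties.

**(P1)** Its poles are simple. They lie on $z_i=0$, in components with $\alpha_i=1$, or on $z_i=z_j$. The residue on $z_i=z_j$ is antisymmetric in the tensor factors $i,j$.

**(P2)** If $i<j$ and $\alpha_i=\alpha_j=1$, then $\operatorname{Res}_{z_i=0}f_\alpha$ vanishes at $z_j=-\kappa$.

Both hold on $O^{\otimes k}\otimes(\varphi_0O)^{\otimes(m-k)}$. The operator $T_kf=s_kf+c_k(f-s_kf)$ preserves (P1), because $f-s_kf$ is regular and antisymmetric on $z_k=z_{k+1}$. For (P2), only the pair $(k,k+1)$ needs checking. There the coefficient $1-c_k$ of $s_kf$ vanishes at $z_k=0$, $z_{k+1}=-\kappa$.

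Now let $f\in V^0_m$ with $1\le m\le3$. In the component $f_\alpha$, call the variables with $\alpha_i=1$, in order, $y,y',\dots$, and call the others $w,w',\dots$. By (P1),
$$f_\alpha=\frac{G_\alpha}{\prod y\,\prod(y-w)},$$
where the $G_\alpha$ are polynomials and $G_\alpha=G_{(ij)\alpha}$ on $z_i=z_j$. There are four cases.

- **No $y$.** Then $f_\alpha$ is a decaying polynomial, so it is zero.
- **One $y$.** Decay in each $w$, and under translation of all variables, makes $G_\alpha$ constant. All these constants agree.
- **No $w$, and $m\ge2$.** Decay makes $G_\alpha$ constant, and (P2) makes it zero.
- **Variables $y,y',w$.** Decay in each variable makes $G_\alpha$ of degree at most one in each. Translating $\{y,w\}$, $\{y',w\}$ and all three variables shows that its total degree is at most one. By (P2), $G_\alpha=\lambda_\alpha y+\lambda'_\alpha(y'+\kappa)$. Matching on $z_1=z_2$ and $z_2=z_3$ makes both coefficients independent of $\alpha$. Matching on $z_1=z_3$ makes them equal.

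All these functions are fixed by the $s_i$, hence by the $T_i$. So $V^0_1,V^0_2,V^0_3$ are trivial representations of dimensions at most $1,1,2$.

These bounds are attained. In degrees one and two we have
$$f_1=\frac{e_1}{z_1},\qquad f_2=\frac{e_1\otimes e_2}{z_1(z_2-z_1)}+\frac{e_2\otimes e_1}{z_2(z_1-z_2)},$$
since $\kappa f_2=T_1(e_2\otimes e_1/z_2)-e_1\otimes e_2/z_1$. In degree three, apply
$$\sum_{g\in\mathfrak S_3}T_g=\sum_{g\in\mathfrak S_3}s_g\prod_{i<j}\Big(1+\frac\kappa{z_i-z_j}\Big)$$
to $f_2\otimes e_2-e_2\otimes f_2$ and to $f_2\otimes\varphi_0e_1-e_1\otimes f_2$. The resulting numerators $G_\alpha$ are nonzero multiples of $\kappa$ and of $\kappa(y+y'+\kappa)$ respectively. This gives the stated terms of $\mathbf V_N$.

### 5.4. Two flavours

By Proposition 6, $V^0\cong\Lambda(\varphi_0)/(\mathcal P_+\cdot\Lambda(\varphi_0))$. For $m\ge3$, this quotient is generated under $\mathfrak S_m$ by $V^0_3\otimes(\varphi_0O)^{\otimes(m-3)}$. Since $\Lambda^3\mathbb C^2=0$, the Schur functor for $N=2$ kills it. Hence $\mathbf V_2=\Lambda\mathbb C^2$.

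For $f\in\mathcal D_m$ put $\partial f=\lim_{z_m\to\infty}z_mf$. On the copies of $f_1,f_2$ in $V(\varphi_p)$,
$$\partial f_1=x-a,\qquad \partial f_2=f_1\otimes(x-b).$$
By (R1), $\partial$ obeys the Leibniz rule on $V(\varphi_p)\cdot\varphi_pV(\varphi_{p'})$. When it acts on the second factor, the extracted vector is multiplied by $\varphi_p(\infty)$, which fixes $x$ and sends $1$ to $P$.

After the Schur functor, $\partial$ removes a fermion of a chosen flavour. Choose flavour 2, take the coefficients of $x$ and of $-1$, and transpose. With a suitable normalization of $v_{12}$, this gives exactly $\mathsf Q_0$ and $\mathsf Q_1$ at $q=1$.

The R-matrix intertwines these operators, because $\partial$ depends only on the function and not on its factorization. It intertwines $\mathsf E$ by $GL_2$-invariance. Lemma 5 identifies it with $\check R^{(2)}$ at $\tau=1$, up to the sign twist $F$. By Theorem 1(a), this is Shastry's R-matrix. ∎
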